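# Completing orientations to locally transitive tournaments: a short hardness proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bang-Jensen, Huang and Zhu proved that it is NP-complete to decide whether a partially oriented complete graph can be completed to a locally transitive tournament, and whether an oriented graph has an excellent cyclic ordering. We give a short proof of this theorem. Subdivide every arc of a digraph and add one vertex dominating all the subdividing vertices. The result is a yes-instance of either problem exactly when the original digraph can be partitioned into two acyclic sets. The proof uses no structure theory of local tournaments.

**Keywords:** orientation completion problem, locally transitive tournament, excellent ordering, dichromatic number, NP-complete.

## 1 Introduction

In an **orientation completion problem** some edges of a graph are already oriented, and one must orient the others so as to obtain a member of a prescribed class. Bang-Jensen, Huang and Zhu [2] began the systematic study of these problems. Their main hardness theorem (Theorem 3.4 in the arXiv version) states that the problem is NP-complete for locally transitive tournaments, as is the equivalent problem of deciding whether an oriented graph has an excellent ordering. They reduce from 3-SAT with variable and clause gadgets and check a cyclic ordering of the whole construction block by block. They pass between the two problems by means of round local tournaments.

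The problem has also been studied under other names. Knuth [9, Section 6] showed that it is NP-complete to decide whether a digraph extends to a *vortex-free*, that is, locally transitive, tournament. These tournaments are the ones obtained from transitive tournaments by *pushing* a set of vertices, which means reversing all arcs with exactly one end in the set, cf. [1, 9]. Klostermeyer [8] proved that it is NP-complete to decide whether a digraph can be made acyclic by pushing, and Huang, MacGillivray and Yeo [7] extended this to bipartite digraphs. We cite [7, 8, 9] for their results and have not compared their reductions with ours in detail. More recently, Bodirsky and Guzmán-Pro [3] classified the completion problems defined by finitely many forbidden tournaments, for inputs that need not be complete. Feller and Pinsker [5] gave an algebraic proof of that dichotomy.

In this paper we start from the definition: in a locally transitive tournament, the out-neighbours and the in-neighbours of any vertex form two acyclic sets. We show that subdividing the arcs of a digraph and adding one vertex turns the search for two such sets into the completion problem (see Lemma 3.1). We also observe that an ordering is excellent precisely when no two arcs, drawn along a circle, cover that circle. This replaces the theory of round digraphs by a greedy argument, and the verification of the ordering by a four-line table.

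Two ingredients are borrowed. A directed cycle in an out-neighbourhood is already the obstruction in the clause gadget of [2], and the representation of locally transitive tournaments on a circle is classical, cf. [1]. The only result used without proof is the NP-completeness of hypergraph 2-colouring.

Section 2 contains the definitions and two short lemmas, and Section 3 proves the theorem. Section 4, which the proof does not need, contains two remarks. One of them answers a question from [2].

## 2 Terminology and preliminary results

Digraphs are finite and have no loops or parallel arcs, but they may have directed 2-cycles. An **oriented graph** is a digraph without directed 2-cycles. We write $u\to v$ when $(u,v)$ is an arc, and $N^+(v)$ and $N^-(v)$ for the sets of out-neighbours and in-neighbours of $v$. A set of vertices is **acyclic** if it contains no directed cycle. A tournament is **locally transitive** if $N^+(v)$ and $N^-(v)$ are acyclic for every vertex $v$.

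For an oriented graph $D$, let $D^c$ be obtained by joining each non-adjacent pair by an unoriented edge. Every **partially oriented complete graph** is of this form. A **completion** of $D^c$ is a tournament on $V(D)$ containing all arcs of $D$.

We use the following classical result, see also [6, Problem SP4].

**Theorem 2.1** [10, 11] *Given a finite set $X$ and a list of triples of elements of $X$, with repeated entries allowed, it is NP-complete to decide whether $X$ can be coloured with two colours so that no triple is monochromatic.*

The next lemma is due to Bokal, Fijavž, Juvan, Kayll and Mohar. Since we allow 2-cycles, its proof takes only a few lines.

**Lemma 2.2** [4] *It is NP-hard to decide whether the vertex set of a digraph can be partitioned into two acyclic sets.*

**Proof:** Start with the vertex set $X$ from Theorem 2.1. For each triple add a directed triangle on three new vertices, one for each entry, and join each new vertex to its entry by a directed 2-cycle. A 2-colouring of $X$ has a unique extension in which no 2-cycle is monochromatic. In this extension only arcs of the triangles can be monochromatic. Hence there is a monochromatic directed cycle if and only if some triple is monochromatic. ⋄

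A cyclic ordering of the vertices of an oriented graph is **excellent** if there are no two arcs $(u,v)$, $(s,t)$ whose ends occur in the order $u,t,s,v$, where $u=t$ and $s=v$ are allowed.

Place the vertices, in the given cyclic order, at distinct points of the circle $\mathbb R/2\mathbb Z$ of length 2. Let $[u,v]$ denote the closed segment from $u$ to $v$ in the positive direction, and call it the **span** of the arc $(u,v)$. The forbidden order $u,t,s,v$ says that $[t,s]\subseteq[u,v]$, or equivalently that $[u,v]\cup[s,t]$ is the whole circle. Thus

$$\text{an ordering is excellent if and only if no two spans cover the circle.}\tag{$*$}$$

In particular, the ordering is excellent if every span has length less than 1.

The following is one direction of [2, Lemma 3.1]. We prove it directly from $(*)$.

**Lemma 2.3** *If an oriented graph $D$ has an excellent ordering, then $D^c$ has a locally transitive completion.*

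**Proof:** Let $x,y$ be non-adjacent. If adding the arc $(x,y)$ destroys excellence, then some span of $D$ contains $[y,x]$. If adding $(y,x)$ destroys it, then some span of $D$ contains $[x,y]$. By $(*)$ these cannot both happen, so one of the two arcs can be added. Repeating this, we obtain a tournament for which the ordering is still excellent.

By excellence, every arc with both ends in a span goes forward along that span, so the vertices in a span form an acyclic set. Now $N^+(v)$ lies in the longest span starting at $v$, and $N^-(v)$ lies in the longest span ending at $v$. Hence both sets are acyclic. ⋄

## 3 Hardness of excellent orderings and of locally transitive completions

For a digraph $H$, define $D_H$ as follows. Replace each arc $(u,v)$ of $H$ by a path $u\to p_{uv}\to v$ through a new vertex $p_{uv}$, and add one more vertex $r$ with $r\to p_{uv}$ for every arc $(u,v)$ of $H$. Note that $D_H$ is an oriented graph even when $H$ has 2-cycles.

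**Lemma 3.1** *For every digraph $H$ the following statements are equivalent:*

1. *$V(H)$ can be partitioned into two acyclic sets of $H$;*
2. *$D_H$ has an excellent ordering;*
3. *$D_H^c$ has a locally transitive completion.*

**Proof:** $(1)\Rightarrow(2)$. Let $A,B$ be the two acyclic sets. Choose an injection $f:V(H)\to(0,1)$ that increases along the arcs inside $A$ and decreases along the arcs inside $B$. Place $r$ at $0$, each $v\in A$ at $f(v)$, and each $v\in B$ at $1+f(v)$. For each arc $(u,v)$ of $H$, place $p=p_{uv}$ at an unused point $t\in(0,1)$ chosen as follows.

| $u$ | $v$ | choice of $t$ | length of $[u,p]$ | length of $[p,v]$ |
|---|---|---|---|---|
| $A$ | $A$ | $f(u)<t<f(v)$ | $t-f(u)$ | $f(v)-t$ |
| $B$ | $B$ | $f(v)<t<f(u)$ | $1+t-f(u)$ | $1+f(v)-t$ |
| $A$ | $B$ | $t>\max\{f(u),f(v)\}$ | $t-f(u)$ | $1+f(v)-t$ |
| $B$ | $A$ | $t<\min\{f(u),f(v)\}$ | $1+t-f(u)$ | $f(v)-t$ |

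Each row allows a non-empty open interval of values of $t$. All the listed lengths are less than 1, and so is the length $t$ of $[r,p]$. By $(*)$ the resulting cyclic ordering is excellent.

$(2)\Rightarrow(3)$. This is Lemma 2.3.

$(3)\Rightarrow(1)$. Let $T$ be a locally transitive completion, and take all neighbourhoods in $T$. We claim that $A=V(H)\cap N^+(r)$ and $B=V(H)\cap N^-(r)$ are acyclic in $H$.

A directed cycle of $H$ inside $A$ becomes, after subdivision, a directed cycle of $T$ inside $N^+(r)$. This is impossible.

Let $(u,v)$ be an arc of $H$ inside $B$. Then $r\to p_{uv}\to v\to r$ is a directed triangle of $T$, and $u$ dominates both $r$ and $p_{uv}$. As $N^+(u)$ is acyclic, we must have $v\to u$ in $T$. So a directed cycle of $H$ inside $B$ becomes, after reversal, a directed cycle of $T$ inside $N^-(r)$. This is also impossible. ⋄

**Theorem 3.2** [2] *The following two problems are NP-complete, and hence polynomially equivalent.*

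- *Given an oriented graph, decide whether it has an excellent ordering.*
- *Given a partially oriented complete graph, decide whether it can be completed to a locally transitive tournament.*

**Proof:** Both problems are in NP: an ordering is checked by inspecting all pairs of arcs, and a completion by testing all neighbourhoods for directed cycles. Since $D_H$ and $D_H^c$ can be built from $H$ in polynomial time, both problems are NP-hard by Lemmas 2.2 and 3.1. ⋄

The proof shows that both problems remain NP-complete when the given arcs form a bipartite graph in which all vertices on one side have degree three. As the graphs $D_H^c$ are complete, it also shows that the orientation completion problem is NP-complete for the larger class of locally transitive local tournaments considered in [2].

## 4 Remarks

The two problems in Theorem 3.2 have the same answer on every input [2, Lemma 3.1]. We did not need this, but the missing direction follows from the classical pushing argument, cf. [1, 9].

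**Proposition 4.1** *An oriented graph $D$ has an excellent ordering if and only if $D^c$ has a locally transitive completion.*

**Proof:** By Lemma 2.3 it suffices to find an excellent ordering of a locally transitive tournament $T$. Fix a vertex $r$, and obtain $T'$ from $T$ by pushing $B=N^-(r)$. Then $r$ is a source of $T'$, and $T'$ has no directed triangle inside $N^+(r)$ or inside $B$.

Any directed triangle of $T'$ therefore has an arc $(a,a')$ inside one of these two sets and its third vertex $b$ in the other. In $T$ we then have $a\to a'$ and $a\to b\to a'$. If $b\in B$, the directed triangle $r\to a\to b\to r$ of $T$ lies in $N^-(a')$. Otherwise the directed triangle $r\to b\to a'\to r$ lies in $N^+(a)$. Both are impossible, so $T'$ is transitive.

Choose $f:V(T)\to(0,1)$ increasing along the arcs of $T'$. Place $v$ at $1+f(v)$ if $v\in B$, and at $f(v)$ otherwise. The span of an arc $(u,v)$ of $T$ has length $f(v)-f(u)$ if the arc was not reversed, and $1+f(v)-f(u)$ if it was. In both cases the length is less than 1, so $(*)$ applies. ⋄

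A cyclic ordering is **nice** if the vertices of every directed path $x\to y\to z$ occur in the cyclic order $x,y,z$. The last problem in the arXiv version of [2] asks whether an oriented graph with a nice ordering must have an excellent one. Our construction shows that the answer is no.

**Proposition 4.2** *Every $D_H$ has a nice ordering. In particular, some oriented graph on ten vertices has a nice ordering but no excellent ordering.*

**Proof:** Let $V(H)=\{v_1,\dots,v_n\}$. Put the vertex subdividing $(v_i,v_j)$ in the set $F_j$ if $i<j$, and in the set $K_j$ if $i>j$. Consider the ordering

$$r,\ K_1,\dots,K_n,\ F_1,v_1,\ F_2,v_2,\ \dots,\ F_n,v_n,$$

with each set ordered arbitrarily.

If $p$ subdivides $(v_i,v_j)$, the paths with middle vertex $p$ are $r\to p\to v_j$ and $v_i\to p\to v_j$. The first appears in the list as $r,p,v_j$. The second appears as $v_i,p,v_j$ if $i<j$, and as $p,v_j,v_i$ if $i>j$.

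For a path $x\to v_i\to z$ we have $x\in K_i\cup F_i$, and either $z\in F_j$ with $j>i$ or $z\in K_j$ with $j<i$. The path appears as $x,v_i,z$ or as $z,x,v_i$, respectively. As $r$ is a source, this covers all paths, so the ordering is nice.

Finally, let $H$ have three vertices and all six arcs. It cannot be partitioned into two acyclic sets, so by Lemma 3.1 the ten-vertex graph $D_H$ has no excellent ordering. ⋄
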